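\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\key}{\textnormal{key}}
\newcommand{\lo}{\textnormal{lo}}
\newcommand{\hi}{\textnormal{hi}}
\newcommand{\Raise}{\textsc{Raise}}
\newcommand{\Wtop}{W_{\textnormal{top}}}

\title{The Overhead of Treasure Hunt in Unknown Trees\\ Is Triply Logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic treasure hunt, in which an agent walks through an unknown graph to find a node at an unknown distance $d$. Its cost is compared with $e(d)$, the number of edges in the ball of radius $d$. Awerbuch, Betke, Rivest and Singh asked in the 1990s how close to $e(d)$ the cost can be. The best known bounds were $\Omega(e(d))$ and $O(e(d)\log d)$, even for trees. We show that the optimal overhead on trees is $(\log\log\log d)^{\Theta(1)}$. In particular, linear cost is impossible, on trees and therefore on general graphs. We also give an algorithm of cost $O(e(d)+d\log d)$ on trees, so a superconstant overhead is needed only on very thin trees.

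The previous algorithm performs a binary search on the radius and pays for a traversal of the ball in each step. Ours selects radii with sleeping experts, pays only for a short walk per step, and orders these walks by a recursive scheduler.
\end{abstract}

\section{Introduction}

\paragraph{Problem definition.} In the treasure hunt problem, an agent starts at a node $s$ of a connected, unweighted graph with finite degrees. The graph may be infinite. A treasure is hidden in a node at distance $d\ge1$ from $s$, and the agent knows neither the graph nor $d$. At each node it sees the incident edges, but it learns where an edge leads only by traversing it. It has unlimited memory and recognizes the nodes and edges it has already used. Its cost is the number of moves until it reaches the treasure.

The benchmark is the number $e(d)$ of edges with an endpoint at distance less than $d$ from $s$. In a tree rooted at $s$, this is the number of nodes of depth $1,\dots,d$. The \emph{overhead} of an algorithm up to distance $H$ is the supremum of its cost divided by $e(d)$ over all instances with $d\le H$. All algorithms in this paper are deterministic.

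\paragraph{Related work.} Awerbuch, Betke, Rivest and Singh \cite{ABRS} asked whether the cost can be nearly linear in $e(d)$, and conjectured that it cannot (their agent also has a limited fuel tank). Duncan, Kobourov and Kumar \cite{DKK} achieved cost $O(e((1+\alpha)d))$ for every constant $\alpha>0$, but this is not bounded by any function of $e(d)$. Bouchard, Dieudonn\'e, Labourel and Pelc \cite{BDLP} refuted the conjecture with an algorithm of cost $O(e(d)\log d)$, and observed a lower bound of $\Omega(e(d))$. This left open whether the logarithmic factor can be removed and, if not, what the right factor is. To our knowledge, neither bound had been improved even for trees.

The difficulty in trees comes from not knowing the tree and the distance at the same time. If $d$ is known, depth-first search costs at most $2e(d)$. If the tree is known up to isomorphism, Bouchard, Labourel and Pelc \cite{BLP} achieve cost $16e(d)$.

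\paragraph{Context and motivation.} Treasure hunt measures how well a walking agent can imitate breadth-first search. On the line it is the linear search problem \cite{BN}, where doubling the radius gives constant overhead. In a general tree, one extra level may contain far more nodes than all previous levels together. The agent should therefore double the volume rather than the radius, and it has to find out which radius this corresponds to. The logarithm in \cite{BDLP} is the price of a binary search for that radius. A similar factor arises in budgeted versions of iterative deepening \cite{IBEX}.

A close relative is explorable heap selection, which Karp, Saks and Wigderson \cite{KSW} introduced to model node selection in branch-and-bound. There, an agent walks through a heap-ordered tree in search of the $n$-th smallest label. Borst, Dadush, Huiberts and Kashaev \cite{BDHK} gave a randomized algorithm with $O(n\log^3n)$ moves. Treasure hunt in trees is the analogous problem in which each node is labeled by its depth.

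\subsection{Our results}

Logarithms are binary. Let $\lambda(x)=\log\log\log x$ for $x\ge2^{16}$, and $\lambda(x)=2$ otherwise. We prove an upper bound and a polynomially related lower bound.

\begin{theorem}\label{th:upper}
There is an algorithm for treasure hunt in trees with cost $O\big(e(d)\cdot\lambda(d)^3\log^2\lambda(d)\big)$.
\end{theorem}

\begin{theorem}\label{th:lower}
Every algorithm has overhead $\Omega\big((\lambda(H)/\log\lambda(H))^{1/4}\big)$ up to distance $H$, even on finite trees.
\end{theorem}

\begin{corollary}
The optimal overhead on trees up to distance $H$ is $(\log\log\log H)^{\Theta(1)}$. No algorithm for trees, and hence none for general graphs, has cost $O(e(d))$.
\end{corollary}

On the way to Theorem~\ref{th:upper}, we show that linear cost is possible as soon as the first $d$ levels contain $\log d$ nodes on average.

\begin{theorem}\label{th:wide}
There is an algorithm for treasure hunt in trees with cost $O(e(d)+d\log d)$.
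\end{theorem}

We do not determine the exponent of $\log\log\log d$. Our algorithms also rely on the absence of cycles, so for general graphs a gap remains between Theorem~\ref{th:lower} and the upper bound of \cite{BDLP}.

\subsection{Overview of techniques}

Section~\ref{sec:LB} proves the lower bound. The adversary hangs huge shallow subtrees, called walls, below the leaves of a backbone with many length scales. It chooses the depths of the walls by bisection, as in the standard adversary for learning thresholds \cite{Lit}. This lets it decide afterwards that the agent's most recent work lay just beyond the treasure's depth, at the price of giving up the leaves involved. The agent can protect its work by touching parts of the backbone that are too valuable to give up. We show that doing so forces separate trips through the backbone for each of many scales.

Section~\ref{sec:probes} replaces binary search by short walks, called probes. Each candidate depth has a weight, and a probe explores a small piece of the tree down to the weighted median. If the probe finds many new nodes, it was useful for all larger candidates. Otherwise it finishes the piece for all smaller candidates. The weights are updated as in the weighted majority algorithm \cite{LW} and in noisy binary search \cite{BH}. We use the sleeping experts version \cite{FSSW}, so that the logarithmic regret is paid only once, in whatever order the parts of the tree are probed. This already gives Theorem~\ref{th:wide}.

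In thin trees, probes must be much shorter than the distances between them, and their order matters. Section~\ref{sec:main} chooses this order by a recursion that halves the number of length scales, in the manner of \cite{vEB}, and narrows down the relevant subtrees by weighted quantiles, as in selection from sorted arrays \cite{FJ}. The regret is about $\log d$ probes, so only about $\log\log d$ length scales matter, and the recursion has depth about $\log\log\log d$.

\subsection{Scheduling game}\label{sec:game}

We isolate the problem of ordering the probes as a game. A \emph{hierarchy} of height $\ell\ge1$ is a finite rooted tree whose leaves, called \emph{sites}, all have the same integer level $a\ge0$. Levels increase by one from child to parent, and the root has level $a+\ell$. A non-root node of level $j$ has weight $2^j$, and $W$ denotes the total weight. Two distinct sites are at distance $2^j$ if their lowest common ancestor has level $j$. All distances are thus at most $2W$.

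Each site has a visible \emph{key} in $\mathbb Z\cup\{\infty\}$. As long as some key is finite, the \emph{scheduler} probes a site with a finite key, and then an adversary may increase any keys by any amounts. The \emph{travel} of the scheduler is the sum of the distances between consecutively probed sites. For an integer $t$, a probe is \emph{$t$-useful} if the probed site has key less than $t$. It is \emph{$t$-wasted} if it is not $t$-useful although some site has key less than $t$. The scheduler does not know $t$.

\begin{lemma}\label{lem:scheduler}
Let $h=\max\{2,\lceil\log\ell\rceil\}$. Every hierarchy of height $\ell$ and weight $W$ has a scheduler with the following guarantees. For every $t$, the number of $t$-wasted probes is $O(h^3\log^2h)\cdot W$. For every $q$, the first $q$ probes have travel at most $q+O(h\log h)\cdot W$.
\end{lemma}

We prove this lemma in Section~\ref{sec:main}.

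\section{Lower bound}\label{sec:LB}

This section proves Theorem~\ref{th:lower}, and its notation is local to it. Fix an algorithm and an integer $K\ge2$. Define
\begin{gather*}
c=K^2,\qquad \Delta_s=(4c)^s\ \ (s\ge1),\qquad L=K\Delta_{K^4+1},\qquad B=KL,\\
n=KLB^L,\qquad \delta=4n2^n,\qquad \Lambda=B^L\delta,\qquad W=L\Lambda,\qquad T=KW/4=n^22^n.
\end{gather*}
We build a tree while the agent makes its first $T$ moves. At the end there will be an unvisited node at a depth $d$ with $e(d)\le17W$.

\subsection{Constructing the instance}

\paragraph{Backbone.} Take a complete $B$-ary tree of height $L$. We call its nodes \emph{junctions} and its leaves \emph{sites}. Sites have level $0$, and the root, where the agent starts, has level $L$. Replace the edge above each junction $u$ of level $j<L$ by a path with $w(u)=B^j\delta$ edges. We call $w(u)$ the weight of $u$. Each level $j<L$ has total weight $\Lambda$, the backbone has $W$ edges, and all sites have the same depth $f<\Lambda$.

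Initially all sites are \emph{live}. The rules below make some of them permanently \emph{dead}. A junction is live if its subtree contains a live site, and dead otherwise.

\paragraph{Visits.} Let $u$ be a junction with parent junction $p$. A \emph{visit} to $u$ starts when the agent reaches $u$ for the first time since it was last at $p$. It ends when the agent next reaches $p$, or at time $T$. Every visit to $u$ is nested in a unique visit to each non-root junction above $u$. We regard a visit as nested in itself.

For a visit $V$ to $u$, write $w(V)=w(u)$. Between leaving $p$ and starting $V$, the agent makes at least $w(u)$ moves, all on the path from $p$ to $u$. These sets of moves are disjoint for different visits, so
\begin{equation}\label{eq:visits}
\sum_V w(V)\le T.
\end{equation}
In particular, there are at most $T/\delta\le n$ visits to sites.

\paragraph{Keys.} Each visit to a live site receives a \emph{key} when it starts, and it may later be \emph{cancelled}. Let $\lo$ be the largest key of an uncancelled visit, or $f$ if there is none. Let $\hi$ be the smallest key of a cancelled visit, or $f+\delta$ if there is none. A new visit receives the key $(\lo+\hi)/2$.

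\paragraph{Walls.} A \emph{wall} is a complete binary tree with $4n$ levels. It has more than $T$ nodes, so it always contains an unvisited node. Every live site that has been visited has one wall below it. To \emph{trim} a site $z$ means to delete every node below $z$ whose parent is unvisited. This changes nothing that the agent has seen. What remains of the wall of $z$ no longer counts as a wall.

When a visit with key $\kappa$ starts at a live site $z$, we give $z$ a new wall. If this is the first visit to $z$, let $y=z$. Otherwise, choose an unvisited node of the old wall, let $y$ be its highest unvisited ancestor (possibly itself), and trim $z$. Then attach below $y$ a path that ends at depth $\kappa$, and make the end of this path the root of the new wall. We also trim a site when it dies.

\paragraph{Finds.} A \emph{find} is a first arrival at a node of a wall. It happens during the visit that created the wall, and it is cancelled if that visit is cancelled. The \emph{owner} of a find below $z$ is the highest non-root junction whose only live site is $z$ at that moment. The \emph{rank} of the find is the level of its owner.

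For an ongoing visit $V$, let $m(V)$ be the number of uncancelled finds made during $V$. Let $g(V)$ be the total weight of the currently live junctions that have a visit nested in $V$. After every find, we apply the first rule below, and then the second rule for as long as it applies.
\begin{enumerate}
\item If the owner $u$ of the find now owns $Kw(u)$ finds, cancelled or not, then its only live site dies.
\item Let $V$ be an ongoing visit to a junction that is not the only live child of its parent. If $m(V)>Kg(V)$, then all keyed visits nested in $V$ are cancelled, and their sites die.
\end{enumerate}
By Rule~1, a junction $u$ never owns more than $Kw(u)$ finds.

\begin{claim}\label{cl:keys}
All keys lie in $f+4n\mathbb Z$, and $\lo+4n\le\hi$ at all times.
\end{claim}
\begin{proof}
By induction, the first $r$ keys lie in $f+(\delta/2^r)\mathbb Z$, and there are at most $n$ keys. The keys of the uncancelled visits increase with time and lie strictly between $f$ and $\hi$. Indeed, this is preserved when a key is assigned, and also by Rule~2, which cancels a suffix of this sequence. Hence $\lo<\hi$.
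\end{proof}

The previous visit to a live site is uncancelled, so its key is smaller than the new key $\kappa$ by at least $4n$. The node $y$ therefore has depth less than $\kappa$, and the construction is well defined.

\subsection{Cost analysis}

\begin{claim}\label{cl:alive}
Some site is live at time $T$.
\end{claim}
\begin{proof}
When Rule~1 applies to $u$, the non-root junctions that die lie on the path from $u$ to a site. Their weight is at most $2w(u)$, and $u$ owns $Kw(u)$ finds. There are at most $T$ finds, so Rule~1 kills weight at most $2T/K$ in total.

Suppose Rule~2 applies to a visit $V$ to $u$. If $u$ is live then it has a live sibling, so no junction above $u$ dies. Every junction that dies is thus in the subtree of $u$ and has a site visited during $V$. It is therefore counted in $g(V)<m(V)/K$. Each find is cancelled at most once, so Rule~2 kills weight at most $T/K$ in total. The claim follows from $3T/K<W$.
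\end{proof}

We next bound the number of finds that are never cancelled. Call a junction \emph{last} if at some time it is the only live child of its parent. Each junction has at most one last child. From now on, $g(V)$ denotes the value at the end of $V$. Between two finds, $m(V)$ is constant and $g(V)$ cannot decrease. So for every visit $V$ to a junction that is not last, Rule~2 ensures that
\begin{equation}\label{eq:protect}
V\text{ contains at most }Kg(V)\text{ finds that are never cancelled.}
\end{equation}

Call a find \emph{regular} if it is never cancelled, its rank is less than $L-L/K$, and no junction strictly above its owner is last. The top $L/K$ ranks account for at most $(L/K)K\Lambda=W$ finds. For levels $i<j<L$, the level-$i$ junctions below last level-$j$ junctions have weight at most $\Lambda/B$. The third condition therefore excludes at most $L^2K\Lambda/B=W$ finds. Hence all but at most $2W$ of the never-cancelled finds are regular.

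For a given find, let $u_j$ be the level-$j$ junction above it, and let $V_j$ be the visit to $u_j$ that contains it. We say that a regular find of rank $i$ is \emph{$s$-deferred} if there is a level $j$ with $i<j\le i+c\Delta_s$ such that $u_j$ is live at the end of $V_{j+\Delta_s}$. Informally, the agent walks far away while a nearby part of the tree is unfinished. For $s\le K^4$, all levels involved are less than $L$.

\begin{claim}\label{cl:many}
For each $s\in\{1,\dots,K^4\}$, all but at most $W/4$ regular finds are $s$-deferred.
\end{claim}
\begin{proof}
Let $\Delta=\Delta_s$. Consider a visit $V$ to a junction $u$ that is not last and whose level $j<L-\Delta$ is a multiple of $\Delta$. Call $V$ \emph{short} if $u$ is dead at the end of the enclosing visit of level $j+\Delta$.

For each short visit $V$ and each junction $x$ counted in $g(V)$, select a visit to $x$ nested in $V$. No visit is selected twice. Otherwise it would be selected for short visits $V$ and $V'$, with $V$ nested in $V'$ and levels at least $\Delta$ apart. Since $V$ is short, $x$ would be dead at the end of $V'$, so it would not be counted in $g(V')$. Thus \eqref{eq:visits} gives $\sum_{V\text{ short}}g(V)\le T$.

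A regular find of rank $i$ that is not $s$-deferred lies in $c$ short visits, one for each multiple of $\Delta$ in $(i,i+c\Delta]$. By \eqref{eq:protect}, there are at most $KT/c=W/4$ such finds.
\end{proof}

The next claim shows that one trip through the backbone cannot serve many scales at once.

\begin{claim}\label{cl:few}
Let $M_s$ be the number of $s$-deferred finds. Then $\sum_{s=1}^{K^4}M_s\le2K^4W$.
\end{claim}
\begin{proof}
For each $s$ and each $s$-deferred find, fix a level $j$ as in the definition. Charge $2/\Delta_s$ to each visit $V_x$ with $j+\Delta_s/2<x\le j+\Delta_s$. The total charge is $\sum_sM_s$.

Fix a visit $V$ to a junction $u$ of level $x$. For $s\ge1$, let $A_s$ be the set of sites below $u$ whose ancestor of level $x-\Delta_s/2$ is live at the end of $V$. If this level is negative, let $A_s=\emptyset$. Then $A_1\supseteq A_2\supseteq\cdots$.

Suppose a find with owner $v$ and rank $i$ charges $V$ at scale $s$. Then
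\begin{equation}\label{eq:levels}
x-\Delta_{s+1}/2\;<\;x-(c+1)\Delta_s\;\le\;i\;<\;j\;<\;x-\Delta_s/2 .
\end{equation}
The visit $V$ ends no later than $V_{j+\Delta_s}$, so $u_j$ is live at the end of $V$. Hence all $B^i$ sites of $v$ belong to $A_s$. On the other hand, $v$ has at most one live site at the end of $V$. By \eqref{eq:levels}, at most a $1/B$ fraction of its sites belong to $A_{s+1}$. So at least $B^i/2$ sites of $v$ lie in $A_s\setminus A_{s+1}$, while $v$ owns at most $K\delta B^i$ finds.

Owners of the same rank have disjoint sets of sites, and \eqref{eq:levels} allows at most $2c\Delta_s$ ranks. The charge to $V$ at scale $s$ is therefore at most
\[
\frac2{\Delta_s}\cdot2c\Delta_s\cdot2K\delta\,|A_s\setminus A_{s+1}|=8cK\delta\,|A_s\setminus A_{s+1}|.
\]
Summing over $s$ gives at most $8cK\delta B^x=8cKw(V)$. By \eqref{eq:visits}, the total charge is at most $8cKT=2K^4W$.
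\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Claim~\ref{cl:few}, some $s\le K^4$ has $M_s\le2W$. By Claim~\ref{cl:many}, there are at most $2W+W/4$ regular finds. Hence at most $5W$ finds are never cancelled.

At time $T$, let $t=\lo+4n-1$, and take a live site $z$ from Claim~\ref{cl:alive}. If $z$ is unvisited, put the treasure at $z$. Otherwise, its latest visit is uncancelled, so its wall lies at depth at most $t$. Put the treasure at the highest unvisited ancestor of an unvisited node of this wall. Finally, trim all sites. The treasure remains in the tree, it has some depth $d\le t$, and the agent has not reached it.

We now count the non-root nodes of depth at most $t$. The backbone contributes $W$. Below each site, the remaining nodes of the attached paths, including the wall roots, lie on a single downward path of length at most $\delta$. They contribute at most $\Lambda$ in total. Every other node is the node of a find or a child of such a node. By Claim~\ref{cl:keys}, cancelled finds have depth at least $\hi>t$. Hence $e(d)\le W+\Lambda+3\cdot5W\le17W$, and the cost exceeds $T\ge(K/68)\,e(d)$.

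Lastly, $d\le\Lambda+\delta=2^{O(n)}$ and $\log n=O(L^2)$, so $\lambda(\Lambda+\delta)=O(\log L)=O(K^4\log K)$. Given a large $H$, choose the largest $K$ for which $\Lambda+\delta\le H$. Then $K=\Omega\big((\lambda(H)/\log\lambda(H))^{1/4}\big)$.
\end{proof}

\section{Notation}\label{sec:notation}

We now turn to the upper bounds. A node is \emph{open} if it is visited and has an unvisited child. A depth $t$ is \emph{cleared} if all nodes of depth at most $t$ are visited, or equivalently, if no open node has depth less than $t$. The agent can tell whether $t$ is cleared, and in that case it knows $e(t)$.

Our algorithms run in \emph{stages}. A stage is specified by a cleared depth $f$, an integer $\delta\ge1$, and a set $X\subseteq\{f+1,\dots,f+\delta\}$ of \emph{candidates} that contains $f+\delta$. At the start of the stage, the agent treats all nodes deeper than $f$ as unvisited, whatever it did earlier. If there is no node of depth $f$, the whole tree is explored and there is nothing to do.

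The \emph{sites} of the stage are the ancestors at depth $\max\{f-\delta,0\}$ of the nodes of depth $f$. There are at most $1+e(f)/\delta$ sites, and every open node is in the subtree of a site. The \emph{key} of a site is the smallest depth of an open node in its subtree, or $\infty$ if there is no such node of depth less than $f+\delta$. Keys never decrease. A candidate $t$ is cleared exactly when all keys are at least $t$.

\section{An algorithm for wide trees}\label{sec:probes}

In this section we define what it means to probe a site, and we bound the number of useful probes in a stage.

\subsection{Probe description}

\paragraph{Pieces.} For each site we maintain a set of walks in its subtree, called \emph{pieces}, each of length less than $24\delta$. Every open node is \emph{held} by exactly one piece, which passes through it. Initially, we cut a depth-first tour of the visited subtree of each site into as few walks of length at most $12\delta$ as possible. A subtree consisting of one node gets one walk of length zero. This gives at most $1+2e(f)/\delta$ pieces.

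\paragraph{Weights.} Each candidate has a weight, initially $1$. The weights are shared by all sites.

\paragraph{Probing a site.} A probe starts and ends at a site with a finite key $\kappa$. We call the candidates greater than $\kappa$ \emph{awake}.
\begin{enumerate}
\item Let $\tau$ be a weighted median of the awake candidates. Thus the awake candidates $t\le\tau$ carry at least half of the awake weight, and so do those with $t\ge\tau$.
\item Choose a piece of the site that holds an open node of depth $\kappa$, and walk along it. At each open node of depth less than $\tau$ that it holds, search the subtrees of the unvisited children depth-first down to depth $\tau$, and return. Once $\delta$ new nodes have been visited in this probe, enter no further unvisited nodes. The probe is \emph{rich} if it visits $\delta$ new nodes, and \emph{poor} otherwise.
\item Replace the piece by the walk just performed, which also holds the new open nodes. If its length is at least $24\delta$, cut it in the middle, and give each of its open nodes to a half that passes through it.
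\item The \emph{winners} are the awake candidates $t\ge\tau$ if the probe is rich, and the awake candidates $t\le\tau$ if it is poor. Multiply the weights of the winners by $1/2$, and those of the other awake candidates by $3/2$.
\end{enumerate}
A probe lengthens its piece by at most $2\delta$, and all pieces stay within distance $2\delta$ of their site. So a probe costs at most $30\delta$ moves. After a poor probe, the piece (or its two halves) holds no open node of depth less than $\tau$.

\subsection{Analysis}

As in Section~\ref{sec:game}, a probe is $t$-useful if its site has key less than $t$ when the probe starts.

\begin{lemma}\label{lem:probes}
For every order of probes and every $t\in X$, the number of $t$-useful probes is at most
\[
18\,e(t)/\delta+4\log|X|+6.
\]
\end{lemma}
\begin{proof}
Consider a finite sequence of probes, of which $n$ are $t$-useful. These are exactly the probes in which $t$ is awake. Suppose $t$ wins $g$ of them. The winners carry at least half of the awake weight, so the total weight never increases. Hence $(3/2)^{n-g}(1/2)^g\le|X|$, which implies
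\begin{equation}\label{eq:regret}
n\le3g+2\log|X|.
\end{equation}
A rich probe won by $t$ visits $\delta$ new nodes of depth at most $\tau\le t$. There are at most $e(t)/\delta$ such probes.

To count the poor probes won by $t$, we first bound the number of cuts. At each site, consider the sum of $\max\{0,\text{length}-12\delta\}$ over its pieces. It starts at zero, grows by at most $2\delta$ per probe, and drops by $12\delta$ per cut. The $t$-useful probes at a site precede all its other probes. Hence at most $n/6$ cuts occur in $t$-useful probes.

Now consider the number of pieces that hold an open node of depth less than $t$. Only $t$-useful probes affect it, and it can grow only through a cut, by one. Every poor probe won by $t$ decreases it by one, since $\kappa<t\le\tau$. So there are at most $1+2e(f)/\delta+n/6$ such probes.

Since $e(f)\le e(t)$, we obtain $g\le3e(t)/\delta+1+n/6$. Substituting this into \eqref{eq:regret} proves the lemma.
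\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wide}]
For $N=2,4,8,\dots$, let $\delta$ be the largest power of two with $\delta\log\delta\le N$. Run a stage with $f=0$ and $X=\{1,\dots,\delta\}$. The root is the only site. Probe it $18N/\delta+4\log\delta+7$ times, or until its key is $\infty$. This costs $O(N)$ moves, and by Lemma~\ref{lem:probes} it clears every $t\le\delta$ with $e(t)\le N$. The treasure is thus found once $N\ge\max\{e(d),2d\log(2d)\}$.
\end{proof}

\subsection{Why thin trees need more}

The term $d\log d$ is the cost of $O(\log d)$ probes of length $d$. It would become linear with $\delta\approx d/\log d$, but two obstacles arise. First, there are now many sites, and walking between two of them can cost as much as $\log d$ probes. Second, the agent must already have cleared a depth within $\delta$ of its target. The scheduler of Lemma~\ref{lem:scheduler} removes the first obstacle. A short sequence of stages with decreasing $\delta$ removes the second.

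\section{Extending the algorithm to all trees}\label{sec:main}

We first prove Lemma~\ref{lem:scheduler}. Fix $h\ge2$, let $m=\lceil\log_{4/3}h^2\rceil$, and define
\[
a_0=4,\qquad b_0=2,\qquad a_{r+1}=\Big(1+\frac1h\Big)a_r+4m+6,\qquad b_{r+1}=\Big(1+\frac1h\Big)b_r+2a_{r+1}.
\]
The induction uses a parameter $k$ that trades waste against travel.

\begin{claim}\label{cl:induction}
Let $r\ge0$ and $k\ge1$ be integers. Every hierarchy of height at most $2^r$ and weight $W$ has a scheduler such that
\begin{enumerate}
\item for every $t$, at most $a_rkW$ probes are $t$-wasted, and
\item for every $q$, the first $q$ probes have travel at most $b_rq/k+a_rW$.
\end{enumerate}
\end{claim}

Since $(1+1/h)^h<3$, we have $a_h=O(h\log h)$ and $b_h=O(h^2\log h)$. Lemma~\ref{lem:scheduler} follows by taking $r=h$ and $k=\lceil b_h\rceil$.

\subsection{Scheduler description}

\paragraph{Height one.} Let $w$ be the common weight of the sites. Repeatedly pick a site of minimum key and probe it $kw$ times, stopping early if its key becomes $\infty$. If such a batch contains a $t$-wasted probe, its site is not picked again while any key is less than $t$. So at most $kW$ probes are $t$-wasted. The first $q$ probes form at most $q/(kw)+W/w+1$ batches, and moving between batches costs at most $2w$. The travel is thus at most $2q/k+4W$. This proves Claim~\ref{cl:induction} for height one, and in particular for $r=0$.

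\paragraph{Splitting the hierarchy.} Assume the claim for $r$, and consider a hierarchy of height between $2$ and $2^{r+1}$. Cut it at a middle level, and call the nodes of that level \emph{blocks}. Each block $u$ is the root of a hierarchy of some weight $W_u\ge1$. The blocks are also the sites of a \emph{top hierarchy} of weight $\Wtop$. All these hierarchies have height between $1$ and $2^r$, and $W=\Wtop+\sum_uW_u$. Let $\key(u)$ be the minimum key in block $u$. For $\tau\in\mathbb Z\cup\{\infty\}$, let
\[
w(\tau)=\sum_{u:\ \key(u)<\tau}W_u .
\]
This quantity can only decrease over time.

For each block $u$ we keep one scheduler $P_u$ with parameter $k$, given by the induction hypothesis. It is paused and resumed, but never restarted. Keys may rise while it is paused, which the game allows.

\paragraph{Raising the keys.} Our scheduler executes $\Raise(\infty)$, where $\Raise(\tau)$ is the following procedure.
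\begin{enumerate}
\item Let $S$ be the set of blocks with $\key(u)<\tau$, and let $w_0=w(\tau)$. If $w_0\le W/h^2$, perform the \emph{light run} described below, and return.
\item \emph{Sweep} the blocks of $S$ from left to right. In the turn of block $u$, let $P_u$ make probes until it has made $\lceil kWW_u/w_0\rceil$ of them or $\key(u)\ge\tau$.
\item If $w(\tau)\le\frac34w_0$, call $\Raise(\tau)$ and return.
\item Otherwise, let $\sigma<\tau$ be the largest integer with $w(\sigma)\le\frac34w_0$. Replace $S$ by the set of blocks with $\key(u)\le\sigma$. Then call $\Raise(\sigma)$, and go to Step~2.
\end{enumerate}

\paragraph{Light run.} In a light run, all keys that are at least $\tau$ are presented to the subordinate schedulers as $\infty$. Start a fresh scheduler $Q$ with parameter $k$ on the top hierarchy. For each $u\in S$, start a fresh scheduler $Q_u$ with the larger parameter $hk$. Whenever $Q$ probes a block $u$, perform the next probe of $Q_u$. The run ends when all keys are at least $\tau$.

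\subsection{Analysis}

We begin with three observations.
\begin{itemize}
\item[(a)] $\Raise(\tau)$ returns only when all keys are at least $\tau$.
\item[(b)] Call an invocation \emph{heavy} if it passes Step~1. Each recursive call reduces $w_0$ by a factor of at least $4/3$, so at most $m$ heavy invocations are nested.
\item[(c)] Call a sweep \emph{full} if it is followed by Step~4. A full sweep makes at least $kW/2$ probes.
\end{itemize}
To see (c), note that $S$ always has weight greater than $\frac34w_0$. So does the set of blocks with key less than $\tau$ after a full sweep. Both are subsets of the set in Step~1, which has weight $w_0$. Their intersection therefore has weight greater than $w_0/2$, and each block in it used its whole turn.

By (b) and (c), the procedure always reaches its next probe unless all keys are infinite.

\subsubsection{Wasted probes}

Fix $t$, and consider only the period in which some key is less than $t$. Sweeps and light runs with $\tau\le t$ probe only blocks of key less than $t$. By (a), no invocation with $\tau\ge t$ returns during this period. The invocations with $\tau>t$ are thus nested, so at most $m$ of them are heavy and at most one performs a light run. There are three kinds of $t$-wasted probes.

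\emph{Sweep probes in a block with $\key(u)<t$.} Such a wasted probe is also $t$-wasted in the game played by $P_u$. There are at most $a_rk\sum_uW_u$ of them.

\emph{Sweep probes in a block with $\key(u)\ge t$.} These occur only in heavy invocations with $\tau>t$. Suppose $u$ receives such a probe. It can take part in a later sweep of the same invocation only if Step~4 chooses $\sigma\ge\key(u)\ge t$. But then $\Raise(\sigma)$ does not return during our period. So each block contributes at most one turn per invocation. As $kWW_u/w_0\ge1$, these turns contain at most $2kW$ probes per invocation, and at most $2mkW$ in total.

\emph{Probes in a light run.} A light run probes only sites of key less than $\tau$, so only the single run with $\tau>t$ matters. A wasted probe in block $u$ is $t$-wasted for $Q$ if $\key(u)\ge t$, and for $Q_u$ otherwise. There are at most $a_rk\Wtop+a_rhk\cdot W/h^2$ of them.

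The total is at most $\big((1+1/h)a_r+2m\big)kW\le a_{r+1}kW$, as required.

\subsubsection{Travel}

Consider the execution up to the $q$-th probe, and let $F$ be the number of full sweeps completed. By (c), $FW\le2q/k$. The initial invocation and the invocations made in Step~4 each start a chain of invocations linked by Step~3. There are at most $F+1$ chains. Each has at most $m$ heavy invocations and at most one light run. Each heavy invocation has at most one sweep that is unfinished or not full. Hence there are at most $(m+1)(F+1)$ sweeps and at most $F+1$ light runs.

Suppose $q'$ of the probes occur in sweeps. Consecutive probes within one turn are consecutive probes of the same $P_u$. The travel within turns is therefore at most $b_rq'/k+a_r\sum_uW_u$.

Reaching the first probe of a sweep costs at most $2W$. Moving on to a later block costs twice the weight of the highest node whose subtree is entered. A sweep enters each subtree at most once, so these moves cost at most $2W$. This gives at most $4W$ per sweep.

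In a light run with $q''$ probes, reaching the first probe costs at most $2W$. Moves between blocks are travel of $Q$, and moves within a block $u$ are travel of $Q_u$. The run thus has travel at most
\[
2W+\frac{b_rq''}{k}+a_r\Wtop+\frac{b_rq''}{hk}+\frac{a_rW}{h^2}.
\]
Adding everything, the travel is at most
\[
\Big(1+\frac1h\Big)\frac{b_rq}{k}+(F+1)\Big(\Big(1+\frac1{h^2}\Big)a_r+4m+6\Big)W\;\le\;\frac{b_{r+1}q}{k}+a_{r+1}W.
\]
This completes the proof of Claim~\ref{cl:induction}, and hence of Lemma~\ref{lem:scheduler}.\qed

\subsection{Combining probes and scheduling}

Let $G(\ell)=h^3\log^2h$, where $h=\max\{2,\lceil\log\ell\rceil\}$, and let $G(0)=G(1)$.

\begin{claim}\label{cl:stage}
Let $N$ be a power of two and $0\le\ell\le\log N$. Consider a stage with $\delta=N/2^\ell$, $f\le N$, $e(f)\le N$ and $\log|X|\le2^\ell$. With $O(G(\ell)N)$ moves, starting and ending at the root, the agent can clear every $t\in X$ with $e(t)\le N$.
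\end{claim}
\begin{proof}
If $\ell=0$, the root is the only site, and $O(1)$ probes suffice by Lemma~\ref{lem:probes}. Otherwise we build a hierarchy on the sites. For $j=0,\dots,\ell$, its nodes of level $j$ are the ancestors at depth $\max\{f-2^j\delta,0\}$ of the nodes of depth $f$. If the root occurs on several levels, we use a separate copy for each. Parents are given by ancestry in the tree. The distance between two sites in the tree is at most $2\delta$ times their distance in the hierarchy.

Every level-$j$ node other than a copy of the root has a downward path of length $2^j\delta$ to depth $f$. Take the upper half of this path if $j\ge1$, and the whole path if $j=0$. These paths are edge-disjoint, because different levels use different ranges of depths. The copies of the root on levels below $\ell$ have total weight less than $2^\ell$. Hence
\[
W\le2e(f)/\delta+2^\ell\le3N/\delta .
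\]

Probe the sites in the order given by Lemma~\ref{lem:scheduler}. Let $t\in X$ satisfy $e(t)\le N$. Until $t$ is cleared, every probe is $t$-useful or $t$-wasted. By Lemma~\ref{lem:probes} and $\log|X|\le N/\delta$, there are $O(N/\delta)$ probes of the first kind. By Lemma~\ref{lem:scheduler}, there are $O(G(\ell)N/\delta)$ of the second kind. The agent can therefore stop after $CG(\ell)N/\delta$ probes, for an absolute constant $C$, or when all keys are infinite.

The travel in the hierarchy is $O(G(\ell)N/\delta)$. Each probe and each unit of travel costs $O(\delta)$ moves, and the walks from and to the root cost at most $2N$.
\end{proof}

\begin{claim}\label{cl:round}
Let $N\ge4$ be a power of two, and let $t^*$ be the largest $t<N$ with $e(t)\le N$. The agent can clear $t^*$ with $O\big(N\lambda(N)^3\log^2\lambda(N)\big)$ moves.
\end{claim}
\begin{proof}
We maintain an integer $\ell$ and a cleared depth $f$, such that $f$ is the largest multiple of $\delta=N/2^\ell$ not exceeding $t^*$. Initially $\ell=f=0$. Let $\ell^*=\lceil\log\log N\rceil$, and put
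\[
\ell'=\begin{cases}\min\{\ell+2^\ell,\ell^*\}&\text{if }\ell<\ell^*,\\ \log N&\text{if }\ell=\ell^*.\end{cases}
\]
Let $X$ be the set of multiples of $N/2^{\ell'}$ in $(f,f+\delta]$. Then $\log|X|=\ell'-\ell\le2^\ell$, so Claim~\ref{cl:stage} applies. After the stage, replace $f$ by the largest cleared $t\in X\cup\{f\}$ with $t<N$ and $e(t)\le N$, and replace $\ell$ by $\ell'$. This preserves the invariant. After the stage with $\ell=\ell^*$ we have $f=t^*$, and we stop.

The last two stages cost $O(G(\ell^*)N)$. Every earlier stage has $2^\ell<\ell^*$. There are $O(\lambda(N))$ such stages, and each costs $O(N\log^4\lambda(N))$. Since $G(\ell^*)=O(\lambda(N)^3\log^2\lambda(N))$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Apply Claim~\ref{cl:round} for $N=4,8,16,\dots$. Since $d\le e(d)$, the treasure is found once $N>e(d)$. This algorithm has cost
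\begin{equation}\label{eq:volume}
O\big(e(d)\cdot\lambda(e(d))^3\log^2\lambda(e(d))\big).
\end{equation}
We combine it with the algorithm of Theorem~\ref{th:wide}. For $i=1,2,\dots$, run each of the two from scratch for $2^i$ moves, returning to the root after each run. The resulting cost is within a constant factor of the smaller of their costs. If $e(d)\ge d\log d$, it is $O(e(d))$ by Theorem~\ref{th:wide}. Otherwise $\lambda(e(d))=O(\lambda(d))$, and \eqref{eq:volume} gives the stated bound.
\end{proof}

\end{document}
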